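\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\frate}{ftdfr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rtd}{rtd}
\DeclareMathOperator{\srtd}{srtd}
\newcommand{\param}{\mathrm{par}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Tree}{\mathbf{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\let\leq\leqslant
\let\geq\geqslant

\title[Centered colorings and weak coloring numbers: a short proof]{A short proof of the bounds on centered colorings and weak coloring numbers in minor-closed graph classes}
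\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hodor, La, Micek, and Rambaud bounded the $q$-centered chromatic number, the $q$th weak coloring number, and the $q$th fractional treedepth fragility rate of $X$-minor-free graphs in terms of two rooted variants of the $2$-treedepth of $X$. We give a short proof of all these bounds, including those that are linear in the treewidth. The proof builds an ordered partition of the vertex set from which each of the three parameters can be read off.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Centered colorings and weak coloring numbers characterize graph classes of bounded expansion, and their growth controls the running time of many algorithms on such classes. We consider these two families of parameters, and a third one due to Dvo\v{r}\'ak and Sereni~\cite{DS}, in graphs with an excluded minor.

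Let $G$ be a graph and $q$ a positive integer. A vertex coloring of $G$ is \emph{$q$-centered} if each connected subgraph that receives at most $q$ colors receives some color exactly once. The fewest colors in such a coloring is the \emph{$q$-centered chromatic number} $\cen_q(G)$.

Given an ordering of $V(G)$, a vertex $v$ is \emph{weakly $q$-reachable} from $u$ if some $u$--$v$ path with at most $q$ edges has $v$ as its earliest vertex. The \emph{$q$th weak coloring number} $\wcol_q(G)$ is the least $k$ such that, in some ordering, at most $k$ vertices are weakly $q$-reachable from any one vertex.

The \emph{treedepth} $\td(G)$ is the number of rounds needed to delete all of $G$ when each round deletes one vertex from every component. The \emph{$q$th fractional treedepth fragility rate} $\frate_q(G)$ is the least positive integer $k$ for which there is a random set $Y\subseteq V(G)$ such that $\td(G-Y)\leq k$ always holds and $\Pr[u\in Y]\leq 1/q$ for every vertex $u$.

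For $K_t$-minor-free graphs, van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{vdH} proved $\wcol_q(G)=\Oh(q^{t-1})$, and Pilipczuk and Siebertz~\cite{PS} bounded $\cen_q(G)$ by a polynomial in $q$. For a general excluded minor $X$, the exponent for $\wcol_q$ was bounded in terms of the vertex cover number of $X$ by van den Heuvel and Wood~\cite{vdHW}, and in terms of $\td(X)$ by Dujmovi\'c et al.~\cite{grid}. Hodor, La, Micek, and Rambaud~\cite{HLMR}, extending their papers~\cite{HLMRw,HLMRc}, then determined the exponent up to an additive $1$ for all three parameters. Their result is stated in terms of the following classes.

For a class of graphs $\calX$, let $\Tree(\calX)$ consist of the graphs $X$ that have a decomposition $(W_x)$, defined like a tree decomposition but indexed by a rooted forest, with these properties: the bag of each root has at most one vertex, and whenever $y$ is the parent of $x$, we have $|W_x\cap W_y|\leq 1$ and $X[W_x-W_y]\in\calX$. Let $\calR_0=\calS_0$ contain only the null graph, let $\calR_1=\calS_1$ be the edgeless graphs, and let $\calS_2$ be the disjoint unions of paths. Put
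\[
\calR_t=\Tree(\calR_{t-1})\quad(t\geq 2),\qquad \calS_t=\Tree(\calS_{t-1})\quad(t\geq 3).
\]
Thus $\calR_2$ is the class of forests, and both sequences of classes are increasing. The \emph{rooted $2$-treedepth} $\rtd_2(X)$ is the least $t$ with $X\in\calR_t$, and the \emph{simple rooted $2$-treedepth} $\srtd_2(X)$ is the least $t$ with $X\in\calS_t$.

We give a new proof of the three main theorems of~\cite{HLMR} (Theorems 1.2--1.4 there), which we state together.

\begin{theorem}\label{thm:main}
Let $\param\in\{\cen,\wcol,\frate\}$ and let $t\geq 2$ be an integer, with $t\geq 3$ if $\param=\cen$. For every graph $X$ there is a constant $c$ such that the following holds for every nonnull $X$-minor-free graph $G$ and every integer $q\geq 2$. If $\srtd_2(X)\leq t$, then
\[
\param_q(G)\leq c\cdot q^{t-1}\quad\text{and}\quad \param_q(G)\leq c\cdot(\tw(G)+1)\cdot q^{t-2}.
\]
If $\rtd_2(X)\leq t$, then
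\[
\param_q(G)\leq c\cdot q^{t-1}\log q\quad\text{and}\quad \param_q(G)\leq c\cdot(\tw(G)+1)\cdot q^{t-2}\log q.
\]
\end{theorem}

As $K_t\in\calS_t$, this includes the bound $\cen_q(G)=\Oh(q^{t-1})$ for $K_t$-minor-free graphs. Constructions from~\cite{Grohe,JM,DFMS,DS} show that the bounds are tight up to a factor $\Oh(q)$, and up to a constant factor for bounded treewidth; see~\cite[Corollary~1.5]{HLMR}. We do not reprove these lower bounds.

The proof in~\cite{HLMR} runs an abstract induction on several families of parameters, and proves base cases for each family. We run the induction once, on a structure that we call a \emph{plan}, and the three parameters appear only in the last section. Three further changes shorten the argument.
\begin{itemize}[leftmargin=*]
\item A centered coloring is produced greedily at the end. The constraints that put many colors on long subgraphs are \emph{added} to those that produce a unique color. This replaces the separate treatment of apex-forests in~\cite{HLMR}.
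\item The induction hypothesis says nothing about how the remaining components attach to the rest of the graph. The one step that needs this information recovers it from the numerical bound. That step handles the attachments one at a time, so the coloring elimination property of~\cite{HLMR} is not needed.
\item The apex vertices of the Graph Minor Structure Theorem are recorded as a few \emph{pins} at each node of a tree decomposition. This replaces both the geodesic hitting sets and the $(q,c)$-good colorings of~\cite{HLMR}.
\end{itemize}
We use two results without proof, both of which are also used in~\cite{HLMR}: the Helly property of tree decompositions, and the structure theorem in its layered form. The bounds involving treewidth need only the first.

Much of the strategy is borrowed. From~\cite{HLMR,HLMRw,HLMRc} we take the induction on hitting sets and rich models, its division into an apex step and a step for $\Tree$, the use of natural tree decompositions, and the idea of treating apices and adhesion sets before the layers of a torso. Partitions into parts covered by few bags appear in~\cite{ISW,grid}. Our base cases follow those of~\cite{HLMR}, and so use a path argument of Paul, Protopapas, and Thilikos~\cite{PPT}, the minimal hitting sets of Dujmovi\'c, Hickingbotham, Joret, Micek, Morin, and Wood~\cite{tree}, and the dyadic ordering of a path from~\cite{JM,DFMS}. Greedy coloring along weak reachability goes back to Zhu~\cite{Zhu}, and deleting a random residue class of layers is a form of Baker's technique~\cite{Baker}. Halving a boundary with a central bag, as in Lemma~\ref{lem:boundary}, is standard in treewidth algorithms.

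\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts on tree decompositions. Section~\ref{sec:framework} defines plans and reduces their existence to four lemmas. Two of these form the induction step, proved in Section~\ref{sec:step}, and two are base cases, proved in Section~\ref{sec:base}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:bounds}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, connected graphs are nonnull, and logarithms are binary. We identify an induced subgraph $C$ of $G$ with its vertex set, and write $N(C)$ for the set of vertices of $G-C$ with a neighbor in $C$. A set \emph{hits} a family of subgraphs if it meets each of them. We write $X\sqcup Y$ for a disjoint union, $n\cdot Y$ for $n$ disjoint copies of $Y$, and $K_1\oplus X$ for $X$ with a new vertex, the \emph{apex}, adjacent to all others.

Let $(T,(W_x))$ be a tree decomposition of $G$. The two \emph{sides} of an edge $e=xy$ of $T$ are the unions of the bags over the two components of $T-e$. They intersect exactly in the \emph{adhesion set} $W_x\cap W_y$. If a connected subgraph $C$ avoids $W_x$, then all nodes whose bags meet $C$ lie in one component of $T-x$. The \emph{torso} at $x$ is $G[W_x]$ with each adhesion set at $x$ made into a clique.

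\begin{lemma}[{\cite[(8.7)]{GM5}}]\label{lem:helly}
Let $\calF$ be a family of connected subgraphs of $G$ with no $d+1$ pairwise disjoint members. In every tree decomposition of $G$, some union of at most $d$ bags hits $\calF$.
\end{lemma}

A tree decomposition is \emph{natural} if every nonempty side induces a connected subgraph. The next lemma is due to Fraigniaud and Nisse~\cite{FN}; we include its proof.

\begin{lemma}\label{lem:natural}
For every tree decomposition of a connected graph $G$, there is a natural tree decomposition of $G$ each of whose bags lies in a bag of the given one.
\end{lemma}

\begin{proof}
Among the tree decompositions whose bags lie in given bags, take one minimizing $\sum_x|W_x|^2$. Let $xy$ be an edge of $T$, let $T'$ be the component of $T-xy$ containing $x$, and suppose that the corresponding side has components $C_1,\dots,C_r$ with $r\geq 2$. Replace $T'$ by $r$ copies, join each copy of $x$ to $y$, and intersect the bags of the $j$th copy with $C_j$. The result is a tree decomposition in which each bag of $T'$ has been partitioned. As $G$ is connected, $W_x$ meets every $C_j$. Hence the sum has decreased, a contradiction.
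\end{proof}

A tree decomposition is \emph{$a$-pinned} if each node $x$ comes with a set $B_x\subseteq V(G)$ of at most $a$ \emph{pins}, which need not lie in $W_x$. An induced subgraph inherits an $a$-pinned tree decomposition by intersection.

A \emph{layering} of a graph is an integer function on its vertices that changes by at most $1$ along each edge. A graph has \emph{layered treewidth} at most $a$ if it has a layering and a tree decomposition such that no bag has more than $a$ vertices of the same value. The following form of the structure theorem of Robertson and Seymour~\cite{GM16} is due to Dujmovi\'c, Morin, and Wood.

\begin{theorem}[\cite{DMW}]\label{thm:structure}
For every $h$ there is a positive integer $a_0$ such that every $K_h$-minor-free graph has a tree decomposition whose adhesion sets have size at most $a_0$, and in which each torso has layered treewidth at most $a_0$ after the deletion of at most $a_0$ vertices.
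\end{theorem}

\begin{lemma}\label{lem:pinned}
For every $h$ there is a positive integer $a$ such that every $K_h$-minor-free graph $G$ has an $a$-pinned tree decomposition and a function $\lambda\colon V(G)\to\ZZ$ satisfying, for every node $x$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:few} at most $a$ vertices of $W_x-B_x$ have the same value of $\lambda$;
\item\label{it:between} on each path of $G-B_x$ with both ends in $W_x$, the function $\lambda$ takes every integer value between its values at the ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Root the decomposition $(V_y)$ of Theorem~\ref{thm:structure}, and let $a=2a_0$. Let $A_y$ consist of the vertices deleted from the torso at $y$ and the adhesion set between $y$ and its parent, if there is one. The sets $V_y-A_y$ are pairwise disjoint. For each $y$, take a layering and a tree decomposition showing that the torso minus $A_y$ has layered treewidth at most $a_0$. Let $\lambda$ agree with all these layerings and be $0$ elsewhere.

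Add $A_y$ to all bags of the decomposition chosen for $y$, and make $A_y$ the set of pins of all its nodes. This decomposes the whole torso. An adhesion set $V_y\cap V_{y'}$ is a clique in both torsos, so it lies in a bag of each of their decompositions. Joining two such nodes for every edge $yy'$ gives a tree decomposition of $G$ satisfying~\ref{it:few}. For~\ref{it:between}, observe that the vertices of $V_y$ on a path of $G-A_y$ form, in order, a path of the torso minus $A_y$.
\end{proof}

\section{The abstract framework}\label{sec:framework}

\subsection{Rich models}
A \emph{model} of $X$ in $G$ assigns to the vertices of $X$ pairwise disjoint connected \emph{branch sets} in $G$, so that the branch sets of adjacent vertices are joined by an edge. Let $\calF$ be a family of connected subgraphs of $G$. As in~\cite{HLMR}, a model is \emph{$\calF$-rich} if each branch set contains a member of $\calF$. When we pass to a subgraph of $G$, we keep the members of $\calF$ that it contains.

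\subsection{Plans}
Fix an integer $p\geq 2$ and a graph $G$ with an $a$-pinned tree decomposition. Consider the following data:
\begin{itemize}[leftmargin=*]
\item a sequence of pairwise disjoint nonempty vertex sets, called \emph{cells}, each contained in a bag;
\item for each cell, a set of \emph{labels} from $\ZZ_p$;
\item a graph on the cells, whose edges are called \emph{links}.
\end{itemize}
The union of the cells is the \emph{support}. The \emph{leader} of a subgraph meeting the support is the first cell that it meets. A connected subgraph of $G$ is \emph{spread} if it meets $p$ distinct, pairwise linked cells $Q_i$ $(i\in\ZZ_p)$ such that $Q_i$ has label $i$. All other connected subgraphs are \emph{local}. The data form a \emph{plan} if
\begin{equation}\label{eq:pins}\tag{$\star$}
\parbox{0.85\textwidth}{for each cell $P$ with $|P|\geq 2$, there is a node $x$ with $P\subseteq W_x$ such that every local subgraph with leader $P$ avoids $B_x$.}
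\end{equation}
The components of $G$ minus the support are the \emph{remainders} of the plan. An \emph{atom} is a cell or a remainder. A plan is a \emph{$(k,m)$-plan} if
\begin{enumerate}[label=(p\arabic*)]
\item\label{it:leaders} for each atom $A$, at most $k$ cells are leaders of local subgraphs meeting~$A$;
\item\label{it:load} each cell has at most $m$ labels and is linked to at most $m(k+p)$ earlier cells.
\end{enumerate}

Condition~\ref{it:leaders} is a bound on weak reachability between cells. The labels will allow us to destroy all spread subgraphs by a random deletion, and the links will force many colors on them.

The simplest plan is the \emph{cut} at a node $x$. Its cells are the singletons of $B_x$, followed by $W_x-B_x$ if this set is nonempty, and it has no labels or links. This is an $(a+1,0)$-plan with support $W_x\cup B_x$.

\begin{obs}\label{obs:boundary}
If $C$ is a remainder of a $(k,m)$-plan, then $N(C)$ meets at most $k$ cells.
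\end{obs}

Indeed, for $v\in N(C)$, the connected subgraph on $C\cup\{v\}$ meets only the cell of $v$. So it is local and has that cell as its leader.

\begin{lemma}\label{lem:concat}
Let $\Pi$ be a $(k,m)$-plan in $G$, and let $\Pi_C$ be a $(k',m)$-plan in $C$ for each remainder $C$ of $\Pi$. List the cells of $\Pi$ and then those of the plans $\Pi_C$, keeping their order, labels, and links. The result is a $(k+k',m)$-plan in~$G$.
\end{lemma}

\begin{proof}
Let $H$ be a local subgraph that meets the new support. If $H$ meets the support of $\Pi$, then it is local in $\Pi$, with the same leader. Otherwise it lies in a remainder $C$ and is local in $\Pi_C$, with the same leader. This gives~\eqref{eq:pins}. Each new atom is either a cell of $\Pi$, or an atom of some $\Pi_C$ and thus a subset of the atom $C$ of $\Pi$. So~\ref{it:leaders} holds with $k+k'$, and~\ref{it:load} is inherited.
\end{proof}

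We call this operation \emph{concatenation}. For instance, cutting at $n$ nodes in succession gives an $((a+1)n,0)$-plan whose support consists of their bags and pins.

\subsection{The abstract induction}
Let $f$ be a function with $f(p)\geq 1$ for all integers $p\geq 2$. A graph $X$ is \emph{$f$-tame} if for every integer $a\geq 0$ there is a positive integer $c$ with the following property.
\begin{quote}
Let $p\geq 2$, let $G$ be a connected graph with an $a$-pinned tree decomposition, and let $\calF$ be a family of connected subgraphs of $G$. If $G$ has no $\calF$-rich model of $X$, then $G$ has a $(cf(p),c)$-plan whose support hits $\calF$.
\end{quote}
Subgraphs of $f$-tame graphs are $f$-tame. So is $K_1$, because excluding it forces $\calF=\emptyset$, and then the plan with no cells will do.

\begin{theorem}\label{thm:tame}
Let $t\geq 2$. Every graph in $\calS_t$ is $p^{t-2}$-tame, and every graph in $\calR_t$ is $(p^{t-2}\log p)$-tame.
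\end{theorem}

This follows from four lemmas.

\begin{lemma}\label{lem:apex}
If $X\sqcup K_1$ is $f$-tame, then $K_1\oplus X$ is $pf(p)$-tame.
\end{lemma}

\begin{lemma}\label{lem:tree}
Let $\calX$ be a class of graphs that contains $K_1$ and is closed under disjoint union. If $K_1\oplus Y$ is $f$-tame for all $Y\in\calX$, then every graph in $\Tree(\calX)$ is $f$-tame.
\end{lemma}

\begin{lemma}\label{lem:path}
Every path is $1$-tame.
\end{lemma}

\begin{lemma}\label{lem:star}
Every star is $(\log p)$-tame.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
For $t\geq 1$, the classes $\calR_t$ and $\calS_t$ contain $K_1$ and are closed under disjoint union. Lemma~\ref{lem:path} settles $\calS_2$, whose members are subgraphs of paths. Lemmas~\ref{lem:star} and~\ref{lem:tree} settle $\calR_2=\Tree(\calR_1)$. Lemmas~\ref{lem:apex} and~\ref{lem:tree} take us from $t$ to $t+1$.
\end{proof}

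In the next two sections, constants hidden by $\Oh(\cdot)$ depend only on $a$ and the excluded graph.

\section{Proof of the abstract induction step}\label{sec:step}

\subsection{Simplifying a boundary}
Throughout this section, $N(\cdot)$ is taken in $G$. Put $b=2(a+1)^2$.

\begin{lemma}\label{lem:boundary}
Let $G$ have a natural $a$-pinned tree decomposition, and let $C$ be a connected induced subgraph such that $N(C)$ is covered by $n$ bags. Then $C$ has an $((a+1)n,0)$-plan such that, for each remainder $C'$, the set $N(C')$ is covered by at most $b$ connected subgraphs of $G-C'$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $Z$ be the set of the $n$ nodes.

If $n\leq 2a+2$, cut $C$ at all nodes of $Z$. A remainder $C'$ avoids their bags and pins, and these together cover $N(C')$. Each pin is a connected subgraph of $G-C'$. For $x\in Z$, let $T'$ be the component of $T-x$ that holds all bags meeting $C'$. The edge from $x$ to $T'$ has a side that contains $W_x$ and avoids $C'$, and this side is connected or empty. In total we need at most $n(a+1)\leq b$ connected subgraphs.

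If $n>2a+2$, choose a node $x$ such that each component of $T-x$ contains at most $n/2$ nodes of $Z$, and cut $C$ at $x$. Let $C'$ be a remainder, and let $T'$ be the component of $T-x$ that holds all bags meeting $C'$. Every vertex of $N(C')$ lies in a bag of $T'$. If it also lies in a bag outside $T'$, then it lies in $W_x$. Since $N(C')\subseteq N(C)\cup W_x\cup B_x$, the set $N(C')$ is covered by the bags of $Z\cap V(T')$, the bag $W_x$, and one bag for each pin of $x$. These are at most $n/2+1+a<n$ bags. Apply the induction hypothesis to each $C'$ and concatenate.
\end{proof}

\subsection{Adding an apex}

\begin{proof}[Proof of Lemma~\ref{lem:apex}]
Let $G$ be connected with no $\calF$-rich model of $K_1\oplus X$. We may assume that its tree decomposition is natural. Indeed, apply Lemma~\ref{lem:natural} and give each new bag the pins of an old bag containing it; a plan for the new decomposition is then a plan for the old one.

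Call a connected induced subgraph $C\neq G$ \emph{enclosed} if $N(C)$ is covered by at most $b$ connected subgraphs of $G-C$.

\begin{claim}
There are $k=\Oh(f(p))$ and $m=\Oh(1)$ such that every enclosed $C$ has a $(k,m)$-plan $\Pi_C$ with the following property: each remainder $C'$ containing a member of $\calF$ is enclosed and satisfies $N(C')\subseteq C$.
\end{claim}

To prove the claim, let $R_1,\dots,R_r$ with $r\leq b$ be connected subgraphs of $G-C$ covering $N(C)$. Let $\calF_j$ consist of the connected subgraphs of $C$ that contain both a member of $\calF$ and a neighbor of $R_j$. There is no $\calF_j$-rich model of $X\sqcup K_1$ in $C$, since adding $R_j$ to the branch set of $K_1$ would give an $\calF$-rich model of $K_1\oplus X$.

Apply the tameness of $X\sqcup K_1$ to $C$ and $\calF_1$, then to each remainder and $\calF_2$, and so on. Concatenation gives a $(k_0,m)$-plan in $C$, with $k_0=\Oh(f(p))$ and $m=\Oh(1)$, whose support hits every $\calF_j$. Let $D$ be a remainder containing a member of $\calF$. As $D$ belongs to no $\calF_j$, it has no neighbor in any $R_j$, and so $N(D)\subseteq C$. By Observation~\ref{obs:boundary}, $N(D)$ is covered by at most $k_0$ bags. Concatenating with the plan from Lemma~\ref{lem:boundary} in each such $D$ proves the claim, with $k=(a+2)k_0$.

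We now build a rooted tree of \emph{regions}. The root is $G$, and its plan $\Pi_G$ has one cell, an arbitrary singleton. The children of a region $C$ are the remainders of $\Pi_C$ that contain a member of $\calF$. Each child is enclosed and gets its plan from the claim. A child $C'$ of $C$ has $\emptyset\neq N(C')\subseteq C$. Hence $C'$ is smaller than $C$, so the tree is finite, and $N(C')$ lies in the support of $\Pi_C$. We count a region among its own ancestors.

Define $\Pi$ by listing the cells of all the plans $\Pi_C$ by increasing depth of $C$, keeping the order, labels, and links within each plan. In addition, for each cell $P$ of each $\Pi_C$:
\begin{itemize}[leftmargin=*]
\item give $P$ the depth of $C$ modulo $p$ as a label;
\item link $P$ to every cell meeting $N(C')$, for each of the (at most) $p$ nearest ancestors $C'$ of $C$.
\end{itemize}
By Observation~\ref{obs:boundary}, the second rule links $P$ to at most $pk$ cells, all earlier than $P$. We show that $\Pi$ is a $(pk,m+1)$-plan whose support hits $\calF$. Condition~\ref{it:load} holds because $m(k+p)+pk\leq(m+1)(pk+p)$.

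For a connected subgraph $H$, let $C(H)$ be the deepest region containing it. If $H$ avoids the support of $\Pi_{C(H)}$, then it lies in a remainder of that plan which is not a region. In this case $H\notin\calF$, and $H$ avoids the support of $\Pi$. So the support of $\Pi$ hits $\calF$. It also follows that a local subgraph $H$ meeting this support is local in $\Pi_{C(H)}$ and has the same leader there. This gives~\eqref{eq:pins}.

It remains to check~\ref{it:leaders}. An atom $A$ of $\Pi$ is a cell of some $\Pi_D$, or a remainder of some $\Pi_D$ that is not a region. The regions meeting $A$ are exactly the ancestors $C$ of $D$, and for each of them $A$ lies in an atom of $\Pi_C$. Let $H$ be a local subgraph meeting $A$, and let
\[
C(H)=C_0,\ C_1,\ \dots,\ C_j=D
\]
be the path from $C(H)$ down to $D$ in the tree of regions. Suppose that $j\geq p$. For $1\leq i\leq p$, the subgraph $H$ meets $C_i$ without being contained in it. So $H$ meets $N(C_i)$, in some cell $Q_i$ of $\Pi_{C_{i-1}}$. The cells $Q_1,\dots,Q_p$ are pairwise linked, and their new labels are all distinct. Thus $H$ is spread, a contradiction.

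Hence $C(H)$ is one of the $p$ nearest ancestors of $D$. Each of these accounts for at most $k$ leaders, which proves~\ref{it:leaders} with $pk$.
\end{proof}

\subsection{The operator \texorpdfstring{$\Tree$}{T}}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
To \emph{attach} $Y$ to a vertex $z$ of a graph means to add a disjoint copy of $Y$ and join all its vertices to $z$.

Take a graph in $\Tree(\calX)$, and go through the nodes of its decomposition with parents before children. The vertices that first appear at a node, if there are any, induce a graph in $\calX$. At most one earlier vertex has a neighbor among them, since any such vertex lies in the adhesion set between the node and its parent. So our graph is a subgraph of one obtained from $K_1$ by repeatedly attaching members of $\calX$. It therefore suffices to prove that if $X$ is $f$-tame and $X^+$ arises by attaching $Y\in\calX$ to $z\in V(X)$, then $X^+$ is $f$-tame.

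Let $n=|V(X)|$ and $Y^*=K_1\oplus(n\cdot Y)$, which is $f$-tame by assumption. Let $G$ be connected with no $\calF$-rich model of $X^+$. Let $\calF'$ consist of the connected subgraphs of $G$ that contain an $\calF$-rich model of $Y^*$.

Suppose that $(M_v\mid v\in V(X))$ is an $\calF'$-rich model of $X$; in particular, it is $\calF$-rich. The connected graph $G[M_z]$ contains an $\calF$-rich model of $Y^*$, whose branch sets we may enlarge until they cover $M_z$. For each neighbor $v$ of $z$ in $X$, mark one vertex of $M_z$ with a neighbor in $M_v$. Fewer than $n$ vertices are marked, so the branch sets of some copy of $Y$ avoid them all. Keep these branch sets, and merge all other branch sets of $Y^*$ into that of the apex. The merged set is connected and contains all marked vertices, so it can replace $M_z$. This gives an $\calF$-rich model of $X^+$, a contradiction.

Since $X$ is $f$-tame, $G$ has an $(\Oh(f(p)),\Oh(1))$-plan whose support hits $\calF'$. No remainder contains an $\calF$-rich model of $Y^*$. Apply the tameness of $Y^*$ to each remainder and $\calF$, and concatenate.
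\end{proof}

\section{Base cases}\label{sec:base}

\subsection{Excluding a path}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
We use induction on the number $\ell$ of vertices of the path $P_\ell$. The case $\ell=1$ is that of $K_1$. Let $\ell\geq 2$, and let $G$ be connected with no $\calF$-rich model of $P_\ell$.

Suppose that $(M_1,\dots,M_{\ell-1})$ and $(M'_1,\dots,M'_{\ell-1})$ are disjoint $\calF$-rich models of $P_{\ell-1}$. Take a shortest path between them, say from $M_i$ to $M'_j$, and add its interior to $M_i$. After reversing the models if necessary, $i,j\geq\ell/2$. Then $M_1,\dots,M_i,M'_j,\dots,M'_1$ is an $\calF$-rich model of a path with at least $\ell$ vertices, a contradiction.

By Lemma~\ref{lem:helly}, one bag therefore meets every connected subgraph containing an $\calF$-rich model of $P_{\ell-1}$. Cut at its node, apply the induction hypothesis to each remainder, and concatenate.
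\end{proof}

\subsection{Excluding a star}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $d\geq 1$, and let $G$ be connected with no $\calF$-rich model of $K_{1,d}$. We first find a sequence of separators $L_1,\dots,L_n$, each covered by at most $d$ bags, and then arrange them dyadically.

\smallskip\noindent\emph{The separators.}
Let $R_1=L_1$ be any singleton. Suppose that a connected set $R_i$ has been defined. If $G-R_i$ contains no member of $\calF$, put $n=i$ and stop. Otherwise, let $\calF_i$ consist of the connected subgraphs of $G-R_i$ that contain both a member of $\calF$ and a neighbor of $R_i$. This family is nonempty because $G$ is connected. It has no $d+1$ disjoint members, since adding $R_i$ to one of them would give an $\calF$-rich model of $K_{1,d}$.

By Lemma~\ref{lem:helly}, a union of at most $d$ bags hits $\calF_i$. Let $L_{i+1}$ be a minimal subset of this union that still hits $\calF_i$. It is nonempty and disjoint from $R_i$. Let $R_{i+1}$ be the union of $R_i$, $L_{i+1}$, and all components of $G-R_i-L_{i+1}$ with a neighbor in $R_i$. These components contain no member of $\calF$, as otherwise they would belong to $\calF_i$.

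By minimality, for each $z\in L_{i+1}$ some member of $\calF_i$ meets $L_{i+1}$ only in $z$. It contains a path from $z$ to a neighbor of $R_i$, and this path lies in $R_{i+1}$. So $R_{i+1}$ is connected and the construction continues.

Let $\rho(u)$ be the least $i$ with $u\in R_i$, or $n+1$ if there is none. Then $\rho=i$ on $L_i$. By construction, every edge $uw$ with $\rho(u)=i<\rho(w)$ has $u\in L_i$ and $\rho(w)=i+1$. Consequently,
\begin{equation}\label{eq:cross}
\parbox{0.85\textwidth}{a connected subgraph on which $\rho$ has minimum $\alpha$ and maximum $\beta$ meets $L_i$ whenever $\alpha\leq i<\beta$.}
\end{equation}
In particular, $\rho$ is constant on each connected subgraph avoiding $L_1\cup\dots\cup L_n$. Such a subgraph lies in $G-R_n$ or in one of the components added above, so it is not in $\calF$. Thus $L_1\cup\dots\cup L_n$ hits $\calF$.

\smallskip\noindent\emph{The plan.}
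Let $2^s$ be the least power of two with $2^s\geq p$. For $1\leq i\leq n$, put
\[
r_i=\gcd(i,2^s),\qquad J_i=\{j\in\ZZ\mid i-r_i<j\leq i+r_i\},
\]
and let $Z_i$ be a set of at most $d$ nodes whose bags cover $L_i$. Process the indices $i$ in order of nonincreasing $r_i$. At index $i$, append the following cells, using only vertices that are not yet in a cell.
\begin{itemize}[leftmargin=*]
\item First, make a singleton of each pin $u$ of a node of $Z_i$ with $\rho(u)\in J_i$.
\item Then split the rest of $L_i$ into at most $d$ cells, each inside the bag of a node of $Z_i$.
\end{itemize}
Index $i$ creates at most $d(a+1)$ cells, and on each of them $\rho$ is constant with value in $J_i$. The support contains every $L_i$. So it hits $\calF$, and $\rho$ has a constant value $\rho(A)$ on each atom $A$.

Give each cell $P$ the label $\rho(P)\bmod p$, and link distinct cells $P,Q$ when $|\rho(P)-\rho(Q)|<p$. Since all $r_i$ are less than $2p$, the cells linked to $P$ are created by indices within distance $3p$ of $\rho(P)$. There are $\Oh(p)$ such cells, which gives~\ref{it:load} with $m=\Oh(1)$. By~\eqref{eq:cross}, any two values of $\rho$ on a local subgraph differ by less than $p$.

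Let $H$ be a local subgraph whose leader was created by index $i$, so that some value of $\rho$ on $H$ lies in $J_i$. We claim that
\begin{equation}\label{eq:window}
\parbox{0.85\textwidth}{all values of $\rho$ on $H$ are within distance $2r_i$ of $i$, and they all lie in $J_i$ if $H$ meets $L_i$.}
\end{equation}
If $r_i=2^s$, this holds because the values differ by less than $p\leq r_i$. If $r_i<2^s$, then $i-r_i$ and $i+r_i$ are multiples of $2r_i$, so those of them in $\{1,\dots,n\}$ were processed before $i$. Hence $H$ avoids the corresponding separators, and by~\eqref{eq:cross} all values lie in $J_i$. This proves~\eqref{eq:window}.

A cell $P$ with $|P|\geq 2$ created by index $i$ lies in $L_i\cap W_x$ for some $x\in Z_i$, and every pin of $x$ with value in $J_i$ lies in an earlier cell. So~\eqref{eq:window} gives~\eqref{eq:pins}.

Finally, if $H$ meets an atom $A$, then $|i-\rho(A)|\leq 2r_i$. For each of the $s+1$ possible values $r$ of $r_i$, at most five multiples of $r$ are within distance $2r$ of $\rho(A)$. So~\ref{it:leaders} holds with $k=5(s+1)d(a+1)=\Oh(\log p)$.
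\end{proof}

\section{The bounds}\label{sec:bounds}

We now prove Theorem~\ref{thm:main}. Let $f(p)=p^{t-2}$ when treating the case $\srtd_2(X)\leq t$, and $f(p)=p^{t-2}\log p$ when treating the case $\rtd_2(X)\leq t$. By Theorem~\ref{thm:tame}, $X$ is $f$-tame.

Let $G$ be a nonnull $X$-minor-free graph and let $q\geq 2$. Each of the three parameters of $G$ is the maximum of its values on the components, so we may assume that $G$ is connected. We equip $G$ in one of two ways.
\begin{itemize}[leftmargin=*]
\item For the bounds involving treewidth, take a tree decomposition of width $\tw(G)$ with no pins, so that $a=0$. Put $\lambda=0$ and $\omega=\tw(G)+1$.
\item For the other bounds, take $a$, the decomposition, and $\lambda$ from Lemma~\ref{lem:pinned} with $h=|V(X)|$. Put $\omega=a(2q+1)$.
\end{itemize}
In both cases property~\ref{it:between} of Lemma~\ref{lem:pinned} holds, and at most $\omega$ vertices of any set $W_x-B_x$ have their values of $\lambda$ in a given interval of $2q+1$ integers.

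Let $c$ be the constant given by tameness, which depends only on $X$ and $t$. Put $p=2cq$ and $k=cf(p)$, so that $k=\Oh(f(q))$. Taking for $\calF$ all one-vertex subgraphs, we obtain a $(k,c)$-plan with support $V(G)$. For each cell $P$ with $|P|\geq 2$, fix a node $x(P)$ as in~\eqref{eq:pins}. One-vertex subgraphs are local, so $P\subseteq W_{x(P)}-B_{x(P)}$. We will show that
\[
\wcol_q(G)\leq k\omega,\qquad \frate_q(G)\leq k\omega,\qquad \cen_q(G)\leq\bigl(k+c(k+p)+1\bigr)\omega.
\]
If $t\geq 3$, then $p=\Oh(f(q))$. So in every case of Theorem~\ref{thm:main} the relevant bound is $\Oh(f(q)\cdot\omega)$, as required.

\subsection{Weak coloring numbers and fractional treedepth fragility rates}
Order $V(G)$ cell by cell, so that the earliest vertex of a subgraph lies in its leader. Choose $i\in\ZZ_p$ and $j\in\ZZ_{2q}$ uniformly at random. Let $Y$ consist of the vertices whose cell has label $i$ and the vertices $v$ with $\lambda(v)\equiv j\pmod{2q}$. Each vertex lies in $Y$ with probability at most $c/p+1/(2q)=1/q$.

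Fix an outcome $Y$ and a vertex $u$. Let $\calH$ be either
\begin{enumerate}[label=(\alph*)]
\item\label{it:paths} the family of paths from $u$ with at most $q$ edges, or
\item\label{it:rest} the family of connected subgraphs of $G-Y$ containing $u$.
\end{enumerate}
We claim that at most $k\omega$ vertices occur as the earliest vertex of a member of $\calH$.

All members of $\calH$ are local: in case~\ref{it:paths} they have fewer than $p$ vertices, and in case~\ref{it:rest} they meet no cell with label $i$. They all meet the cell of $u$, so they have at most $k$ leaders. Let $P$ be one of these with $|P|\geq 2$, and let $v,v'\in P$ be the earliest vertices of $H,H'\in\calH$. The graph $H\cup H'$ is connected and avoids $B_{x(P)}$. By~\ref{it:between}, $\lambda$ takes on it every value between $\lambda(v)$ and $\lambda(v')$. In case~\ref{it:paths} this graph has at most $2q+1$ vertices, and in case~\ref{it:rest} its values miss a residue class modulo $2q$. Either way $|\lambda(v)-\lambda(v')|\leq 2q$. So each leader contains at most $\omega$ earliest vertices, and the claim follows.

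Case~\ref{it:paths} says that $\wcol_q(G)\leq k\omega$. Next, delete $G-Y$ in rounds, always removing the earliest vertex of each component. Up to and including the round in which $u$ is deleted, every round removes the earliest vertex of a connected subgraph containing $u$. By case~\ref{it:rest} there are at most $k\omega$ rounds. Thus $\td(G-Y)\leq k\omega$, and $\frate_q(G)\leq k\omega$.

\subsection{Centered chromatic numbers}
Color the cells greedily in their order. Give $P$ a color $\chi(P)$ that differs from the colors of
\begin{itemize}[leftmargin=*]
\item the earlier cells linked to $P$, and
\item the cells other than $P$ that are leaders of local subgraphs meeting $P$.
\end{itemize}
The cells of the second kind are also earlier than $P$. By~\ref{it:leaders} and~\ref{it:load}, at most $k+c(k+p)+1$ colors are needed.

Within each cell, number the vertices sharing a value of $\lambda$ by $1,2,\dots$, and let $\iota(v)$ be the number of $v$. Give a vertex $v$ of a cell $P$ the color
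\[
\bigl(\chi(P),\ \lambda(v)\bmod(q+1),\ \iota(v)\bigr).
\]
The last two coordinates take at most $\omega$ pairs of values: at most $\tw(G)+1$ in the first setting, and at most $(q+1)a$ in the second.

Let $H$ be a connected subgraph receiving at most $q$ colors. A spread subgraph meets $p>q$ pairwise linked cells, so $H$ is local. Let $P$ be its leader. No other cell meeting $H$ has the color $\chi(P)$. Suppose that distinct vertices $v,v'\in V(H)\cap P$ have the same color. Then $\lambda(v)\neq\lambda(v')$ because $\iota(v)=\iota(v')$, and so $|\lambda(v)-\lambda(v')|\geq q+1$. Since $H$ avoids $B_{x(P)}$, property~\ref{it:between} shows that $\lambda$ takes all residues modulo $q+1$ on $H$. Then $H$ receives more than $q$ colors, a contradiction.

Hence the color of any vertex of $V(H)\cap P$ appears exactly once on $H$, and the coloring is $q$-centered. This completes the proof of Theorem~\ref{thm:main}.\qed

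\end{document}
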